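\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\abs}[1]{|#1|}
\newcommand{\Babs}[1]{\Big|#1\Big|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title[A short proof of Walsh--Fourier convergence]{A short proof of the pointwise convergence of vector-valued Walsh--Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hyt\"onen and Lacey proved that the maximal partial sum operator of the Walsh--Fourier series is bounded on $L^p(0,1;Y)$, $1<p<\infty$, when $Y$ is an intermediate UMD space. We give a short proof, in which the size, density and tree lemmas are replaced by one induction in the style of Doob's maximal inequality and one stopped martingale. After a renorming, the same proof applies to every UMD space.
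\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Walsh analogue of Carleson's theorem \cite{Carleson} for functions with values in a Banach space $Y$. The scalar result is due to Billard \cite{Billard} for $p=2$ and to Sj\"olin \cite{Sjolin} for $1<p<\infty$. Rubio de Francia \cite{RdF} extended Carleson's theorem to UMD lattices, and asked whether the UMD property alone is enough.

Hyt\"onen and Lacey \cite{HL} answered the Walsh version of this question for the \emph{intermediate} UMD spaces. These are the complex interpolation spaces $Y=[X,H]_\theta$, where $X$ is a UMD space, $H$ is a Hilbert space and $0<\theta<1$. Following Lacey and Thiele \cite{LT}, they linearize the maximal operator, select trees of tiles by size and by density, and estimate a bilinear form on each tree. The size selection needs a property called tile-type, obtained by interpolation with BMO. An argument with exceptional sets then gives all $p>1$.

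Chang, Jiao, Os\k{e}kowski and Wu \cite{CJOW} recently treated all UMD spaces, and even obtained a variation norm estimate. From Clarkson's inequality for an equivalent norm they derive a Bessel inequality for disjoint tiles, which Amenta and Uraltsev \cite{AU} had proved for intermediate spaces. They continue with a size and density decomposition into trees. Di Plinio \cite{DP} has settled the trigonometric problem, also starting from Clarkson's inequality. He reports an independent proof of the Walsh case, which we have not seen.

We give a direct proof of the maximal inequality. At a point $x$, the partial sum $S_Nf(x)$ has one term for each dyadic block of frequencies containing $N$. We sort these blocks by the largest sum of the series at $x$ over a proper sub-block. The terms for which this quantity is about $\delta$ are consecutive. Except for the first, they do not change if $N$ is replaced by a frequency from a suitable \emph{minimal} block whose sum exceeds $\delta$. For $\abs{f}\leq 1$ there are on average at most $\delta^{-q}$ minimal blocks, where $q$ depends on $Y$, and each contributes a transform of a martingale bounded by $6\delta$. In $L^s$, the supremum over the minimal blocks costs only $\delta^{-q/s}$, so the levels $\delta$ can be summed when $s$ is large.

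There is no linearization, duality, density, tree selection, BMO or removal of exceptional sets, and one computation covers all $p>1$. For intermediate spaces, we quote only the UMD inequality, Doob's inequalities and the interpolation of a $2\times2$ matrix. For general UMD spaces we add Pisier's renorming theorem. The scalar theorem is not used.

Several of the ideas are borrowed. Sorting scales by the size of local Fourier coefficients goes back to Carleson; see \cite{Demeter} for a survey of proofs in the Walsh model, and \cite{DP,FK} for recent pointwise arguments of this kind. Our organization is closest to Schipp's method of tree martingales for scalar functions (see \cite{Schipp}, \cite{SWS} and \cite[Chapter~4]{Weisz}), which already uses first passage sets, predictable majorants and high moments. Transforms of tree martingales in UMD spaces were studied in \cite{HS}. The use of Clarkson's inequality comes from \cite{CJOW,DP}, and our counting lemma is a weak form of the Bessel inequality of \cite{AU,CJOW}. What we add is that Clarkson's inequality lets Doob's first passage argument run directly on the binary tree of frequencies, and that the resulting count, for a single exponent $q$, replaces the rest of the time-frequency analysis.

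We do not address variation norms or trigonometric series.

\section{Main results and preliminaries}

Write $n=\sum_k n_k2^k$ for the binary expansion of $n\in\N=\{0,1,\ldots\}$. The Rademacher and Walsh functions on $(0,1)$ are
\[
  r_k(x):=\operatorname{sgn}\sin(2^{k+1}\pi x),\qquad w_n:=\prod_{k\geq0}r_k^{n_k};
\]
we disregard the dyadic rationals. The symbol $\abs{\cdot}$ denotes both the norm of $Y$ and Lebesgue measure. For $f\in L^1(0,1;Y)$, let $\pair{f}{w_n}:=\int_0^1fw_n$ and
\[
  S_Nf:=\sum_{n<N}\pair{f}{w_n}w_n,\qquad S^*f:=\sup_{N\in\N}\abs{S_Nf}.
\]

\begin{theorem}[\cite{HL,CJOW}]\label{thm:main}
Let $Y$ be an intermediate UMD space, or more generally any UMD space, and let $1<p<\infty$. Every $f\in L^p(0,1;Y)$ satisfies
\[
  \Norm{S^*f}{L^p(0,1)}\leq C_{p,Y}\Norm{f}{L^p(0,1;Y)},
\]
and $S_Nf(x)\to f(x)$ for almost every $x\in(0,1)$.
\end{theorem}

Let $\F_k$ be the $\sigma$-algebra generated by the dyadic intervals of length $2^{-k}$, let $\E_k$ be the corresponding conditional expectation, and put $Mf:=\sup_k\E_k\abs{f}$. We use two standard inequalities; see \cite[Chapters 3 and 4]{HNVW}. The first is Doob's weak type bound
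\begin{equation}\label{eq:Doob}
  \abs{\{Mf>\delta\}}\leq\delta^{-1}\Norm{f}{1}.
\end{equation}
The second is the UMD inequality combined with Doob's $L^s$ bound: for every $s\in(1,\infty)$ there is $\beta_s=\beta_s(Y)<\infty$ such that
\begin{equation}\label{eq:UMD}
  \BNorm{\max_l\Babs{\sum_{k\leq l}\epsilon_kd_k}}{s}\leq\beta_s\BNorm{\sum_kd_k}{s}
\end{equation}
for all finite $Y$-valued martingale difference sequences $(d_k)$ in $L^s$ and all constants $\epsilon_k\in\{0,1\}$.

A \emph{block} of \emph{rank} $k\in\N$ is a set $\omega=\N\cap[i2^k,(i+1)2^k)$ with $i\in\N$. A block of positive rank has a lower half $\omega_d$ and an upper half $\omega_u$. The block of rank $k$ containing $n$ is denoted by $[n]_k$. Given $f\in L^1(0,1;Y)$, we define the following functions on $(0,1)$:
\[
  f_\omega:=\sum_{n\in\omega}\pair{f}{w_n}w_n,\qquad
  A_\omega:=\max_{\eta\subsetneq\omega}\abs{f_\eta},\qquad
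  T_k(n):=n_k\big(f_{[n]_{k+1}}-f_{[n]_k}\big).
\]
The maximum is over blocks $\eta$, and $A_\omega:=0$ if $\omega$ has rank $0$. Note that $A_\omega$ increases with $\omega$, and that $T_k(n)$ depends on $n$ only through $[n]_k$. The identities in the next lemma are classical.

\begin{lemma}\label{lem:basic}
For all $n,k\in\N$,
\[
  f_{[n]_k}=w_n\E_k(w_nf),\qquad S_nf=\sum_{i\geq0}T_i(n),\qquad
  \abs{T_k(n)}\leq A_{[n]_{k+1}}.
\]
In particular, $\abs{f_\omega}\leq Mf$ for every block $\omega$. The function $\abs{f_\omega}$ is $\F_k$-measurable if $\omega$ has rank $k$, and $A_\omega$ is $\F_k$-measurable if $\omega$ has rank $k+1$.
\end{lemma}

\begin{proof}
The functions $w_l$, $l<2^k$, form an orthonormal basis of $L^2(\F_k)$, and the products $w_nw_l$ are exactly the Walsh functions with index in $[n]_k$. This gives the first identity, and with it the last two sentences of the lemma.

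Sort the integers below $n$ by the highest binary digit at which they differ from $n$. This splits $\{0,\ldots,n-1\}$ into the sets $[n]_{k+1}\setminus[n]_k$ with $n_k=1$, which is the second identity. Each of these sets is the lower half of $[n]_{k+1}$, whence the bound for $T_k(n)$.
\end{proof}

\section{The Clarkson exponent of a Banach space}

A norm has \emph{Clarkson exponent} $q\in[2,\infty)$ if
\begin{equation}\label{eq:Clarkson}
  \abs{a}^q+\abs{b}^q\leq\tfrac12\big(\abs{a+b}^q+\abs{a-b}^q\big)\qquad\text{for all }a,b\in Y.
\end{equation}
The following fact is known; compare \cite[Section 3]{CJOW} and \cite[Lemma 5.2]{DP}. Only its first assertion is needed for the theorem of \cite{HL}.

\begin{proposition}
The norm of $Y=[X,H]_\theta$ has Clarkson exponent $2/\theta$. Every UMD space has an equivalent norm with a finite Clarkson exponent.
\end{proposition}

\begin{proof}
The map $(u,v)\mapsto\frac12(u+v,u-v)$ has norm at most $1$ on $\ell^\infty_2(X)$, and at most $2^{-1/2}$ on $\ell^2_2(H)$. For $q=2/\theta$ we have $[\ell^\infty_2(X),\ell^2_2(H)]_\theta=\ell^q_2(Y)$ isometrically \cite[Section 2.2]{HNVW}, so its norm on this space is at most $2^{-1/q}$. Apply it to $(a+b,a-b)$.

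A general UMD space is superreflexive \cite[Section 4.3]{HNVW}. By Pisier's theorem \cite{Pisier} it has, as a real space, an equivalent norm such that
\[
  \abs{a}^{t}+c\abs{b}^{t}\leq\tfrac12\big(\abs{a+b}^{t}+\abs{a-b}^{t}\big)
\]
for some $t\geq2$ and $c\in(0,1]$. Put $q:=t/c$. By symmetry and homogeneity, it suffices to check \eqref{eq:Clarkson} when $\abs{b}\leq\abs{a}=1$. By the inequalities of Jensen and Bernoulli, its right side is then at least $(1+c\abs{b}^t)^{1/c}\geq1+\abs{b}^t\geq1+\abs{b}^q$.
\end{proof}

Theorem~\ref{thm:main} is unaffected by renorming, and only real scalars occur below. We therefore assume \eqref{eq:Clarkson} from now on. It enters only through the next lemma.

\begin{lemma}\label{lem:halves}
If $\omega$ has rank $k+1$, then
$\abs{f_{\omega_d}}^q+\abs{f_{\omega_u}}^q\leq\E_k\big(\abs{f_\omega}^q\big)$.
\end{lemma}

\begin{proof}
Take $n\in\omega_d$. Then $n+2^k\in\omega_u$ and $w_{n+2^k}=r_kw_n$. By Lemma~\ref{lem:basic}, $f_{\omega_d}=w_na$ and $f_{\omega_u}=w_nr_kb$ with $\F_k$-measurable $a$ and $b$. Hence
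\[
  \E_k\big(\abs{f_\omega}^q\big)=\E_k\big(\abs{a+r_kb}^q\big)
  =\tfrac12\big(\abs{a+b}^q+\abs{a-b}^q\big)\geq\abs{a}^q+\abs{b}^q.\qedhere
\]
\end{proof}

\section{The counting lemma}

For $\delta>0$, let
\[
  E_\omega^\delta:=\{A_\omega\leq\delta<\abs{f_\omega}\}.
\]
Thus $x\in E_\omega^\delta$ means that $\omega$ is minimal among the blocks with $\abs{f_\omega(x)}>\delta$. This set belongs to $\F_k$ if $\omega$ has rank $k$.

\begin{lemma}\label{lem:count}
For $f\in L^q(0,1;Y)$ and $\delta>0$, the sum over all blocks satisfies
\[
  \sum_\omega\abs{E_\omega^\delta}\leq\delta^{-q}\Norm{f}{q}^q.
\]
\end{lemma}

\begin{proof}
We show by induction on the rank of $\omega$ that
\begin{equation}\label{eq:induction}
  \delta^q\sum_{\eta\subsetneq\omega}\abs{E_\eta^\delta}\leq\int_{\{A_\omega>\delta\}}\abs{f_\omega}^q.
\end{equation}
For rank $0$ both sides vanish. Let $\omega$ have rank $k+1$, and put $B:=\{A_\omega>\delta\}\in\F_k$. If $\sigma$ is either half of $\omega$, then $\{A_\sigma>\delta\}$ and $E_\sigma^\delta$ are disjoint subsets of $B$, and $\abs{f_\sigma}>\delta$ on the latter. By the induction hypothesis,
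\[
  \delta^q\sum_{\eta\subseteq\sigma}\abs{E_\eta^\delta}
  \leq\int_{\{A_\sigma>\delta\}}\abs{f_\sigma}^q+\int_{E_\sigma^\delta}\abs{f_\sigma}^q
  \leq\int_B\abs{f_\sigma}^q.
\]
Add these bounds for the two halves. Since $B\in\F_k$, Lemma~\ref{lem:halves} gives \eqref{eq:induction}.

Now take $\omega=[0]_m$, for which $\Norm{f_\omega}{q}=\Norm{\E_mf}{q}\leq\Norm{f}{q}$, and let $m\to\infty$.
\end{proof}

\section{The stopping lemma}

Let $\omega$ be a block of rank $j$, and let $n:=\min\omega$. On the set $E_\omega^\delta$, we follow the blocks containing $\omega$ for as long as $A$ stays at most $2\delta$:
\begin{equation}\label{eq:G}
  v_k:=1_{E_\omega^\delta}\,1_{\{A_{[n]_{k+1}}\leq2\delta\}}\quad(k\geq j),\qquad
  G_\omega^\delta:=\max_{l\geq j}\Babs{\sum_{k=j}^lv_kT_k(n)}.
\end{equation}
The following lemma is the only place where \eqref{eq:UMD} is used.

\begin{lemma}\label{lem:stop}
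For $1<s<\infty$, we have $\Norm{G_\omega^\delta}{s}\leq6\beta_s\,\delta\,\abs{E_\omega^\delta}^{1/s}$.
\end{lemma}

\begin{proof}
Fix $m\geq j$ with $n<2^m$, so that $T_k(n)=0$ for $k\geq m$. By Lemma~\ref{lem:basic},
\[
  d_k:=w_n\big(f_{[n]_{k+1}}-f_{[n]_k}\big)=(\E_{k+1}-\E_k)(w_nf),
\]
and $v_k$ is $\F_k$-measurable. Hence $(v_kd_k)_{k=j}^m$ is a martingale difference sequence. Since $T_k(n)=w_nn_kd_k$ and $\abs{w_n}=1$, inequality \eqref{eq:UMD} with $\epsilon_k=n_k$ yields
\[
  \Norm{G_\omega^\delta}{s}\leq\beta_s\Norm{g}{s},\qquad g:=\sum_{k=j}^mv_kd_k.
\]

We have $v_j\geq v_{j+1}\geq\ldots$, so $g=0$ wherever $v_j=0$, and in particular outside $E_\omega^\delta$. At any other point, let $l\leq m$ be the last index with $v_l=1$. The sum telescopes to $g=w_n(f_{[n]_{l+1}}-f_\omega)$. Both halves of $[n]_{l+1}$, as well as $\omega$, are proper sub-blocks of $[n]_{l+1}$. Therefore $\abs{g}\leq3A_{[n]_{l+1}}\leq6\delta$.
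\end{proof}

\section{The chaining lemma}

We collect the contributions of level $\delta$ in the function
\[
  \Gamma_\delta:=\sup_\omega\big(\delta1_{E_\omega^\delta}+G_\omega^\delta\big).
\]

\begin{lemma}\label{lem:chain}
If $\abs{f}\leq1$, then $S^*f\leq2\sum_{\delta}\Gamma_\delta$, where $\delta$ runs over $\{\frac12,\frac14,\frac18,\ldots\}$.
\end{lemma}

\begin{proof}
Fix a point $x$, at which all functions will be evaluated, and fix $N<2^m$. The numbers $\alpha_k:=A_{[N]_{k+1}}$ are nondecreasing in $k$ and lie in $[0,1]$. By Lemma~\ref{lem:basic},
\[
  S_Nf=\sum_{k<m}T_k(N),\qquad\abs{T_k(N)}\leq\alpha_k.
\]
The terms with $\alpha_k=0$ vanish. We group the others by the value of $\delta$ for which $\delta<\alpha_k\leq2\delta$. Each nonempty group is a range $a\leq k\leq b$, and it suffices to bound its sum by $2\Gamma_\delta$.

Since $\alpha_a>\delta$, there is a block $\omega\subsetneq[N]_{a+1}$ with $\abs{f_\omega}>\delta$. Choose a minimal one. Then $x\in E_\omega^\delta$, and $\omega$ has rank $j\leq a$. Let $n$ and $v_k$ be as in \eqref{eq:G}. For $k>a$ we have $[n]_k=[N]_k$. Thus $T_k(N)=T_k(n)$ and $v_k=1$ for $a<k\leq b$, and so
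\[
  \Babs{\sum_{k=a}^bT_k(N)}
  \leq\abs{T_a(N)}+\Babs{\sum_{k=j}^bv_kT_k(n)-\sum_{k=j}^av_kT_k(n)}
  \leq2\delta+2G_\omega^\delta\leq2\Gamma_\delta.\qedhere
\]
\end{proof}

\section{Summation for all $p>1$}

The constants implicit in $\lesssim$ depend only on $Y$ and the exponents.

\begin{lemma}\label{lem:restricted}
If $\abs{f}\leq1_F$ and $1<p<\infty$, then $\Norm{S^*f}{p}\lesssim\abs{F}^{1/p}$.
\end{lemma}

\begin{proof}
Let $s:=\max\{p,qp'\}$, where $p'=p/(p-1)$. Bounding the supremum in $\Gamma_\delta$ by an $\ell^s$ sum and using Lemmas~\ref{lem:stop} and \ref{lem:count}, we obtain
\[
  \Norm{\Gamma_\delta}{s}^s\leq(1+6\beta_s)^s\delta^s\sum_\omega\abs{E_\omega^\delta}\lesssim\delta^{s-q}\abs{F}.
\]
Moreover, $\Gamma_\delta$ vanishes outside $\bigcup_\omega E_\omega^\delta\subseteq\{Mf>\delta\}$, a set of measure at most $\abs{F}/\delta$ by \eqref{eq:Doob}. For $\delta\leq1$, H\"older's inequality gives
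\[
  \Norm{\Gamma_\delta}{p}\leq\Norm{\Gamma_\delta}{s}\Big(\frac{\abs{F}}{\delta}\Big)^{\frac1p-\frac1s}
  \lesssim\delta^{\frac1{p'}-\frac{q-1}{s}}\abs{F}^{\frac1p}
  \leq\delta^{\frac1{qp'}}\abs{F}^{\frac1p}.
\]
Sum this geometric series and apply Lemma~\ref{lem:chain}.
\end{proof}

It remains to apply Marcinkiewicz interpolation in its restricted form, which here takes only a few lines.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in L^p(0,1;Y)$, and fix $\varepsilon\in(0,1)$ with $1+\varepsilon<p$. For $j\in\Z$, put
\[
  F_j:=\{2^{j-1}<\abs{f}\leq2^j\},\qquad h_j:=S^*(2^{-j}1_{F_j}f),
\]
and define the function $\lambda\geq0$ by
\[
  \lambda^p:=\sum_{j\in\Z}2^{jp}\big(h_j^{p/(1+\varepsilon)}+h_j^{p/(1-\varepsilon)}\big).
\]
Lemma~\ref{lem:restricted}, with the exponents $p/(1\pm\varepsilon)$, shows that
\[
  \Norm{\lambda}{p}^p\lesssim\sum_j2^{jp}\abs{F_j}\leq2^p\Norm{f}{p}^p.
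\]
By the definition of $\lambda$, we have $h_j\leq(2^{-j}\lambda)^{1\pm\varepsilon}$ for both signs. Since $f=\sum_j1_{F_j}f$ in $L^1$, it follows that
\[
  S^*f\leq\sum_j2^jh_j\leq\lambda\sum_j\min\big\{(2^{-j}\lambda)^{\varepsilon},(2^{-j}\lambda)^{-\varepsilon}\big\}
  \leq\frac{2\lambda}{1-2^{-\varepsilon}}
\]
wherever $0<\lambda<\infty$, while $S^*f=0$ wherever $\lambda=0$. This proves the maximal inequality.

Finally, $S_N\E_mf=\E_mf$ for $N\geq2^m$, so that
\[
  \limsup_{N\to\infty}\abs{S_Nf-f}\leq S^*(f-\E_mf)+\abs{f-\E_mf}.
\]
The right side tends to $0$ in $L^p$ as $m\to\infty$. Hence the left side vanishes almost everywhere.
\end{proof}

\end{document}
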